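\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
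\newcommand{\wt}{\widetilde}
\newcommand{\mf}{\mathfrak}
\newcommand{\da}{\dashrightarrow}

\begin{document}
\title{On the existence of Manin pairs and moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Dirac structure in a transitive Courant algebroid determines a Lagrangian subalgebra of each isotropy Lie algebra, and this family may be discontinuous. Near a point where the subalgebra is semisimple, we show that the family is smooth exactly when a first order invariant vanishes at that point. For Courant algebroids with compact semisimple isotropy, this decides the existence of Dirac structures below an explicit dimension, and shows that they do not obey an h-principle. It also gives a pointwise criterion for the existence of Poisson and group-valued moment maps. In particular, a Poisson action of a semisimple Lie algebra is Hamiltonian as soon as it is Hamiltonian to first order at every point.
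\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A \emph{Manin pair} $(\EE,A)$ over a manifold $M$ consists of a Courant algebroid $\EE\to M$ and a Dirac structure $A\subset\EE$ \cite{lwx}. Li-Bland and Meinrenken \cite{lm:int} showed that a source-simply connected integration of the Lie algebroid $A$ integrates the whole pair, and described its Hamiltonian spaces in these terms. To apply their theory to a given Courant algebroid, one needs a Dirac structure. To apply it to a given action, one needs a moment map. This article shows that the two existence problems are governed by the same local invariant.

An exact Courant algebroid always contains the Dirac structure $T^*M$. The next class consists of the \emph{transitive} Courant algebroids, classified by \v{S}evera \cite{sev} and Bressler \cite{bre}; see also \cite{csx}. These come with a bundle $\D=\ker(\an)/T^*M$ of metrized Lie algebras. A Dirac structure $A$ gives, for each $m\in M$, an exact sequence of Lie algebras
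\begin{equation}\label{eq:seq}
0\to\h_m\to\kk_m\to\lf_m\to 0 .
\end{equation}
Here $\kk_m$ is the isotropy Lie algebra of $A$, the ideal $\h_m$ is the conormal space of the leaf, and $\lf_m\subset\D_m$ is a Lagrangian subalgebra. For Poisson actions, the assignment $m\mapsto\lf_m$ goes back to Drinfeld \cite{dri}; see also Evens--Lu \cite{el}. It may jump where the dimension of the leaves changes. For this reason, the topology of $\D$ has no evident bearing on the existence of $A$.

The sequence \eqref{eq:seq} defines a morphism into the Lie algebra of outer derivations,
\begin{equation}\label{eq:kappa}
\kappa_m\colon\lf_m\to\on{out}(\h_m).
\end{equation}
It depends only on the 1-jet of $A$ at $m$.
\medskip

\noindent{\bf Theorem A.}
\emph{Let $(\EE,A)$ be a Manin pair with $\EE$ transitive, and suppose $\lf_m$ is semisimple. The family $\lf$ is smooth near $m$ if and only if $\kappa_m=0$. In this case, $(\EE,A)$ is isomorphic near $m$ to the product of $(\D_m,\lf_m)$ with an exact Manin pair.}
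\medskip

We say that $\EE$ is of \emph{compact type} if it is transitive and the fibers of $\D$ are compact semisimple. Then $\D=\D_+\oplus\ol{\D}_-$, where $\D_\pm$ are bundles of Lie algebras with positive definite metrics. For a semisimple Lie algebra $\g$, let $d(\g)$ be the least dimension of a non-trivial real representation. We write $d(\D)$ for its value on the typical fiber.
\medskip

\noindent{\bf Theorem B.}
\emph{Let $\EE$ be of compact type, with $\dim M<d(\D)$. Then $\EE$ contains a Dirac structure if and only if $\D_+\cong\D_-$ as bundles of metrized Lie algebras. The Dirac structures correspond bijectively to pairs consisting of such an isomorphism and a Dirac structure in an exact Courant algebroid determined by it.}
\medskip

As a consequence, there is a transitive Courant algebroid over $S^6$ that has a Lagrangian subbundle, and has Dirac structures near every point, but has no global Dirac structure. The dimension bound cannot be improved in general: we give examples with $\dim M=d(\D)$ in which a Dirac structure exists although $\D_+\not\cong\D_-$.

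We turn to moment maps. A symplectic action of a semisimple Lie algebra is always Hamiltonian \cite{gs}. On Poisson manifolds this fails. The obstructions, studied by Ginzburg \cite{gin}, lie in Poisson cohomology, which is often infinite-dimensional and hard to compute. Theorem A replaces them by linear algebra at each point.
\medskip

\noindent{\bf Theorem C.}
\emph{Let $\g$ be a real semisimple Lie algebra.
\begin{enumerate}
\item[(a)] An action of $\g$ by Poisson vector fields has an equivariant moment map if and only if, at each point, each generating vector field has the 1-jet of some Hamiltonian vector field.
\item[(b)] Let $\g$ be compact, with an invariant inner product. Every quasi-Poisson $\g$-manifold has a moment map with values in $\on{Aut}(\g)$, defined outside a closed subset of codimension at least $d(\g)$. This subset is $\{m|\ \kappa_m\neq 0\}$.
\end{enumerate}}
\medskip

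Part (b) refers to the quasi-Poisson manifolds of Alekseev, Kosmann-Schwarzbach, and Meinrenken \cite{akm}, where the moment map is ordinarily an additional datum. Its bound is attained for every classical compact simple Lie algebra. Both parts are cases of Theorem \ref{th:moment}, which applies to any Manin pair of Lie algebras.

These results do not settle the existence problem for all Courant algebroids. In compact type with $\dim M\ge d(\D)$, we obtain a necessary condition in general, and a full answer only for Dirac structures with reductive isotropy. We also do not know whether the bound in (b) is attained for the exceptional Lie algebras.

Section \ref{sec:la} states a persistence result for semisimple isotropy of Lie algebroids, whose proof is in Appendix \ref{app}. Theorems A and B are proved in Section \ref{sec:manin}, and Theorem C in Section \ref{sec:ham}. Section \ref{sec:ex} contains the examples.

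\bigskip
{\bf Notation and conventions.}
We follow \cite{lm:int}. Base manifolds are connected, and anchors are denoted by $\an$. A bar indicates the opposite metric. The Courant bracket satisfies the Jacobi identity in Leibniz form, together with
\begin{gather*}
\an(e)\la e_1,e_2\ra=\la\Cour{e,e_1},e_2\ra+\la e_1,\Cour{e,e_2}\ra,\\
\Cour{e_1,e_2}+\Cour{e_2,e_1}=\an^*\de\la e_1,e_2\ra .
\end{gather*}
We write $\T M=TM\oplus T^*M$, and $\T_\eta M$ for its twist by a closed 3-form $\eta$. For a metrized Lie algebra, $\on{Aut}$ is the group of automorphisms preserving the metric. A subset has \emph{codimension at least $c$} if it is covered by countably many submanifolds of codimension at least $c$.

\section{Isotropy of Lie algebroids}\label{sec:la}
Let $A\Rightarrow M$ be a Lie algebroid. Its isotropy Lie algebra $\kk_m=\ker(\an_m)$ acts on the normal space $N_m=T_mM/\an(A_m)$ of the leaf. If $z$ is a section with $z_m\in\kk_m$ and $v$ is a vector field, then $z_m$ takes the class of $v_m$ to the class of $[\an(z),v]_m$.

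\begin{proposition}\label{prop:persist}
Let $\s\subset\kk_m$ be a semisimple subalgebra.
\begin{enumerate}
\item[(a)] Suppose $\s$ acts trivially on $N_m$. Then there are a neighborhood $U$ of $m$ and a Lie algebra morphism $\sigma\colon\s\to\Gamma(A|_U)$ such that $\sigma(\xi)_m=\xi$ and $\an(\sigma(\xi))=0$ for all $\xi\in\s$.
\item[(b)] In general, the points near $m$ at which $\an$ has the same rank as at $m$ lie in a submanifold of codimension $\dim N_m-\dim (N_m)^{\s}$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (a) is related to the Levi decomposition theorems of Zung \cite{zun} in the analytic case, and of Monnier--Zung \cite{mz} for compact Levi factors in the smooth case. Here $\s$ need not be compact, and the finite-dimensional implicit function theorem suffices. The method is to solve part of the equations and recover the rest from Bianchi identities. It is familiar from rigidity and stability theory \cite{ric,cf}.
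\end{remark}

\section{Existence of Manin pairs}\label{sec:manin}
\subsection{Transitive Courant algebroids}
Let $\EE\to M$ be a Courant algebroid with surjective anchor. Using $\an^*$, we identify $T^*M$ with $\ker(\an)^\perp$. The quotient $Q=\EE/T^*M$ is a transitive Lie algebroid, and its isotropy bundle $\D=\ker(\an)/T^*M$ has an invariant metric.

The basic example is the product $\T M\times\dd$ with a metrized Lie algebra. For $e_i\in\Gamma(\T M)$ with vector field parts $v_i$, and $\zeta_i\colon M\to\dd$, its bracket is
\begin{equation}\label{eq:product}
\Cour{(e_1,\zeta_1),(e_2,\zeta_2)}=
\big(\Cour{e_1,e_2}+\la\de\zeta_1,\zeta_2\ra,\ [\zeta_1,\zeta_2]+v_1\zeta_2-v_2\zeta_1\big).
\end{equation}
We use the following parts of the classification \cite{sev,bre,csx}.
\begin{itemize}
\item[(F1)] A transitive Lie algebroid with an invariant metric on its isotropy bundle arises from a Courant algebroid if and only if its first Pontryagin class in $H^4(M,\R)$ vanishes.
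\item[(F2)] Every metric preserving isomorphism $Q\cong TM\times\dd$ lifts to an isomorphism $\EE\cong\T_\eta M\times\dd$, for some closed 3-form $\eta$. If $H^3(M,\R)=0$, one may take $\eta=0$.
\end{itemize}

Let $\cS$ be the set of semisimple Lagrangian subalgebras of $\dd$. For $\lf\in\cS$ we have $H^1(\lf,\dd/\lf)=0$. By Richardson's rigidity theorem \cite{ric}, the adjoint orbit of $\lf$ is therefore open in the variety of subalgebras of the same dimension. Hence $\cS$ is a submanifold of the Grassmannian, whose components are adjoint orbits. The Lie algebra $\dd$ acts on it by
\begin{equation}\label{eq:action}
\zeta_\cS|_\lf=-\on{ad}_\zeta\in\on{Hom}(\lf,\dd/\lf).
\end{equation}
The stabilizer of $\lf$ is $\lf$ itself, since $\dd/\lf\cong\lf^*$ has no non-zero invariants.

\subsection{The local criterion}
Let $A\subset\EE$ be a Dirac structure. The projection $A\to Q$ is a Lie algebroid morphism, so it induces Lie algebra morphisms $\kk_m\to\D_m$. The image $\lf_m$ is the reduction of the Lagrangian subspace $A_m$ by the coisotropic subspace $\ker(\an_m)$, and so is Lagrangian. Since $A=A^\perp$, the kernel is
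\[ \h_m=A_m\cap T_m^*M=\on{ann}(\an(A_m))=N_m^*. \]
This gives \eqref{eq:seq} and \eqref{eq:kappa}.

\begin{lemma}\label{lem:dual}
The adjoint representation of $\kk_m$ on $\h_m$ is dual to its representation on $N_m$. Hence $\kappa_m=0$ if and only if every element of $\lf_m$ has a lift to $\kk_m$ that acts trivially on $N_m$.
\end{lemma}
\begin{proof}
Let $z,w\in\Gamma(A)$ with $z_m\in\kk_m$ and $w_m=\mu\in\h_m$. For $e\in\Gamma(\EE)$, invariance of the metric gives
\[ \la\Cour{z,w},e\ra_m=-\la w,\Cour{z,e}\ra_m=-\mu([\an(z),\an(e)]_m). \]
This is the first claim. An element of $\lf_m$ lies in $\ker(\kappa_m)$ exactly when one of its lifts centralizes $\h_m$, and the second claim follows.
\end{proof}

We first describe the Dirac structures with a prescribed smooth family $\lf$. The construction is an instance of reduction of Courant algebroids, as in \cite{bcg,lm:cou}.

\begin{proposition}\label{prop:red}
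Let $L\subset\D$ be a smooth subbundle whose fibers are semisimple Lagrangian subalgebras.
\begin{enumerate}
\item[(a)] Its pre-image $\wt L\subset\ker(\an)$ is a Dirac structure. As a bundle of Lie algebras, $\wt L=I\oplus T^*M$, where $T^*M$ is central and $I=[\wt L,\wt L]\cong L$.
\item[(b)] We have $\Cour{\Gamma(I^\perp),\Gamma(I)}\subset\Gamma(I)$, and $\EE_L=I^\perp/I$ is an exact Courant algebroid.
\item[(c)] A Dirac structure $A$ satisfies $\lf=L$ if and only if $I\subset A$. The map $A\mapsto A/I$ is a bijection from these to the Dirac structures in $\EE_L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The subbundle $\wt L$ is Lagrangian and involutive, because $L$ is. Its anchor is zero, so it is a bundle of Lie algebras. The identity $\Cour{e,\mu}=\mathcal{L}_{\an(e)}\mu$ for 1-forms $\mu$ shows that $T^*M$ is central. A central extension of a semisimple Lie algebra is the direct sum of the kernel and the derived algebra. Thus $I$ is the image of a bundle map of constant rank, and is complementary to $T^*M$.

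(b) Let $e\in\Gamma(I^\perp)$ and $s,s'\in\Gamma(I)$. The section $\Cour{e,s}=-\Cour{s,e}$ has zero anchor, and
\[ \la\Cour{s,e},s'\ra=-\la e,\Cour{s,s'}\ra=0. \]
It therefore takes values in $(I+T^*M)^\perp=\wt L$. By the Jacobi identity,
\[ \Cour{e,\Cour{s,s'}}=\Cour{\Cour{e,s},s'}+\Cour{s,\Cour{e,s'}}\in\Gamma(I). \]
Every section of $I$ is locally a sum of brackets $\Cour{s,s'}$, so $\Cour{e,\cdot}$ preserves $\Gamma(I)$. By invariance of the metric, it also preserves $\Gamma(I^\perp)$. Hence the bracket, metric, and anchor descend to $I^\perp/I$. This bundle has rank $2\dim M$, and its anchor is onto since $I\cap T^*M=0$.

(c) If $I\subset A$, then $L_m\subset\lf_m$, with equality since both are Lagrangian. Conversely, suppose $\lf=L$. Consider the dense open set where the anchor of $A$ has locally constant rank. There, $A\cap\ker(\an)$ is a bundle of Lie subalgebras of $\wt L$ projecting onto $L$. Since $T^*M$ is central, its derived bundle is $I$. Thus $I\subset A$ on a dense set, and hence everywhere. Finally, Lagrangian subbundles containing $I$ correspond to Lagrangian subbundles of $I^\perp/I$. By (b), the correspondence respects involutivity.
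\end{proof}

\begin{theorem}[Local criterion]\label{th:local}
Let $(\EE,A)$ be a Manin pair with $\EE$ transitive, and suppose $\lf_m$ is semisimple. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa_m=0$.
\item[(ii)] The family $\lf$ is a smooth subbundle of $\D$ near $m$.
\item[(iii)] Over some neighborhood $U$ of $m$,
\[ (\EE,A)\cong(\T U\times\D_m,\ B\times\lf_m) \]
for a Dirac structure $B\subset\T U$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) {\it (i) implies (ii).} By Lemma \ref{lem:dual}, the kernel of the representation of $\kk_m$ on $N_m$ maps onto $\lf_m$. By Levi's theorem, this kernel contains a subalgebra $\s$ mapping isomorphically onto $\lf_m$. Let $\sigma$ be as in Proposition \ref{prop:persist}(a). For $y$ near $m$, the space $\sigma(\s)_y$ lies in $\kk_y$, so its image in $\D_y$ lies in $\lf_y$. The map $\s\to\D_y$ depends smoothly on $y$, and is injective near $m$. Since $\dim\lf_y=\dim\s$, its image is all of $\lf_y$.

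2) {\it (ii) implies (iii).} Put $\dd=\D_m$. Over a small ball $U$, choose a trivialization $Q\cong TU\times\dd$. Semisimplicity is an open condition, so $\lf$ becomes a smooth map $U\to\cS$. After shrinking $U$, we can write $\lf_y=\on{Ad}_{h(y)}\lf_m$ for a smooth map $h$ into a Lie group integrating $\dd$. The gauge transformation by $h^{-1}$ makes $\lf$ constant. By (F2), we may now assume that $\EE=\T U\times\dd$ and $\lf=U\times\lf_m$. By \eqref{eq:product}, $I$ is the constant subbundle $\lf_m$. Proposition \ref{prop:red}(c) gives (iii).

3) {\it (iii) implies (i).} In the product, $\lf_m$ is spanned by constant sections with zero anchor. Apply Lemma \ref{lem:dual}.
\end{proof}

This proves Theorem A.

\subsection{Courant algebroids of compact type}\label{subsec:compact}
The number $d(\g)$ is the minimum of its values on the simple ideals of $\g$. For compact simple Lie algebras these values are
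\begin{gather*}
d(\mf{so}(n))=n,\qquad d(\mf{su}(n))=2n\qquad (n=3\mbox{ or }n\ge5),\\
d(\mf{sp}(n))=4n\qquad (n\ge 3),
\end{gather*}
and $7,\ 26,\ 54,\ 112,\ 248$ for the types $G_2,\ F_4,\ E_6,\ E_7,\ E_8$.

Let $\EE$ be of compact type. The simple ideals of $\D_m$ are mutually orthogonal, and the metric is definite on each. Collecting them by sign gives $\D=\D_+\oplus\ol{\D}_-$. A Lagrangian subalgebra meets both summands trivially, so it is the graph of an isomorphism of metrized Lie algebras. Thus a Dirac structure determines isomorphisms
\[ \Phi_m\colon(\D_-)_m\to(\D_+)_m,\qquad \lf_m=\{(\Phi_m u,u)\}. \]
In particular, every $\lf_m$ is semisimple.

\begin{theorem}[Existence of Manin pairs]\label{th:exist}
Let $\EE$ be of compact type.
\begin{enumerate}
\item[(a)] For any Dirac structure $A\subset\EE$, the set $\Sigma=\{m|\ \kappa_m\neq0\}$ is closed and has codimension at least $d(\D)$. Its complement is the largest open set on which $\Phi$ is smooth.
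\item[(b)] If $\EE$ contains a Dirac structure, then $f^*\D_+\cong f^*\D_-$ for every smooth map $f\colon P\to M$ with $\dim P<d(\D)$.
\item[(c)] The Dirac structures with $\Sigma=\emptyset$ correspond bijectively to pairs $(\Phi,B)$, where $\Phi\colon\D_-\to\D_+$ is a smooth isomorphism and $B\subset\EE_{\on{gr}(\Phi)}$ is a Dirac structure. Every such $\Phi$ occurs.
\item[(d)] We have $\Sigma=\emptyset$ if $\dim M<d(\D)$, and also if all the isotropy Lie algebras of $A$ are reductive.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The description of the complement is Theorem \ref{th:local}, and it shows that $\Sigma$ is closed. Let $m\in\Sigma$, and choose a subalgebra $\s\subset\kk_m$ mapping isomorphically onto $\lf_m$. By Lemma \ref{lem:dual}, it acts non-trivially on $N_m$. By complete reducibility,
\[ \dim N_m-\dim(N_m)^\s\ge d(\D). \]
Let $\Sigma_r\subset\Sigma$ be the subset where the anchor of $A$ has rank $r$. Proposition \ref{prop:persist}(b) shows that, near each of its points, $\Sigma_r$ lies in a submanifold of codimension at least $d(\D)$. Countably many of these cover $\Sigma_r$, and there are finitely many values of $r$.

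(b) By transversality, $f$ is homotopic to a map avoiding $\Sigma$. Pull back $\Phi$ along that map.

(c) The bijection is Proposition \ref{prop:red}(c). For any $\Phi$ one may take $B=T^*M$.

(d) The first case follows from (a). In the second, $\h_m$ has a complementary ideal in $\kk_m$, so $\kappa_m=0$.
\end{proof}

Parts (c) and (d) prove Theorem B. The Dirac structure $\wt L$ has reductive isotropy. Hence, in every dimension, $\EE$ contains a Dirac structure with reductive isotropy if and only if $\D_+\cong\D_-$. Note that the isotropy is reductive whenever $A$ integrates to a proper groupoid.

\subsection{Integration}
Proposition \ref{prop:red} also produces the groupoid needed in \cite{lm:int}. Let $\on{Gau}(L)\rightrightarrows M$ be the Lie groupoid of Lie algebra isomorphisms between fibers of $L$.

\begin{corollary}
Suppose $\lf=L$ as in Proposition \ref{prop:red}, and let $H\rightrightarrows M$ integrate the Dirac structure $A/I\subset\EE_L$. Then $H\times_{M\times M}\on{Gau}(L)$ integrates $A$.
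\end{corollary}
\begin{proof}
The Lie algebroid $Q_L=I^\perp/T^*M$ is transitive, with semisimple isotropy bundle $L$. Its adjoint representation therefore identifies it with the Lie algebroid of the transitive groupoid $\on{Gau}(L)$. The morphism $A\to(A/I)\times_{TM}Q_L$ has kernel $I\cap T^*M=0$. It is an isomorphism, since the ranks agree.
\end{proof}

\section{Hamiltonian spaces}\label{sec:ham}
\subsection{The general criterion}
Let $(\dd,\g)$ be a Manin pair of Lie algebras. A Hamiltonian space for it is a morphism of Manin pairs $(\T M,TM)\da(\dd,\g)$ \cite{bis,lm:int}. Such morphisms describe quasi-Poisson actions in the sense of \cite{ak}, with no moment map given. After changing the sign of covectors, the morphism is a Dirac structure
\[ A\subset\T M\times\dd. \]
The action \eqref{eq:action} has Lagrangian stabilizers, so it defines an action Manin pair $(\cS\times\dd,\cS\times\g)$ \cite{lm:cou}.

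\begin{definition}
A \emph{moment map} for $A$ is a smooth map $\Phi\colon M\to\cS$ such that
\begin{equation}\label{eq:moment}
T\Phi(v)=\zeta_\cS\qquad\mbox{for all }(v+\mu,\zeta)\in A.
\end{equation}
\end{definition}

Condition \eqref{eq:moment} says that $A$ defines a morphism $(\T M,TM)\da(\cS\times\dd,\cS\times\g)$ with base map $\Phi$. If $\g$ is semisimple, the component of $\cS$ through $\g$ is, up to covering, the target space $D/G$ of \cite{ak}.

\begin{theorem}\label{th:moment}
A moment map exists if and only if $\lf_m$ is semisimple and $\kappa_m=0$ for all $m\in M$. It is unique, and is given by $\Phi(m)=\lf_m$.
\end{theorem}
\begin{proof}
Let $\Phi$ be a moment map. Taking $v=0$ in \eqref{eq:moment}, we see that $\lf_m$ lies in the stabilizer of $\Phi(m)$. That stabilizer is $\Phi(m)$, so $\lf_m=\Phi(m)$. Theorem \ref{th:local} gives $\kappa_m=0$.

Conversely, under the stated conditions $\Phi(m)=\lf_m$ is smooth, by Theorem \ref{th:local}. Let $(v+\mu,\zeta)$ be a section of $A$, and let $\lambda\colon M\to\dd$ be a section of $\lf$. Since $A\subset I^\perp$, Proposition \ref{prop:red}(b) and \eqref{eq:product} show that $v\lambda+[\zeta,\lambda]$ is again a section of $\lf$. On the other hand, $T\Phi(v)\in\on{Hom}(\lf,\dd/\lf)$ takes $\lambda$ to the class of $v\lambda$. Hence $T\Phi(v)=-\on{ad}_\zeta$, which is \eqref{eq:moment}.
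\end{proof}

\subsection{Poisson actions}
Let $(M,\pi)$ be a Poisson manifold, with Hamiltonian vector fields $X_f=\{f,\cdot\}$. Let $\g$ be semisimple, and let $p(\g)$ be the least codimension of a proper subalgebra. Considering the stabilizer of a non-invariant vector shows that $p(\g)\le d(\g)$.

\begin{corollary}\label{cor:poisson}
Let $\rho\colon\g\to\mf{X}(M)$ be an action by Poisson vector fields. The following are equivalent:
\begin{enumerate}
\item[(i)] There is an equivariant map $\nu\colon M\to\g^*$ with $\rho(\xi)=-X_{\nu(\xi)}$ for all $\xi$.
\item[(ii)] For all $m\in M$ and $\xi\in\g$, there is a function $f$ such that $\rho(\xi)$ and $X_f$ have the same 1-jet at $m$.
\end{enumerate}
Both hold if all symplectic leaves have codimension less than $p(\g)$.
\end{corollary}
\begin{proof}
Take $\dd=\g\ltimes\g^*$. Let $A$ be the Lagrangian subbundle spanned by the sections
\[ e_\xi=(\rho(\xi),\xi),\qquad e_f=(X_f+\de f,\,-\rho^*\de f). \]
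It is a Dirac structure, since \eqref{eq:product} gives
\[ \Cour{e_\xi,e_{\xi'}}=e_{[\xi,\xi']},\qquad
\Cour{e_\xi,e_f}=e_{\rho(\xi)f},\qquad
\Cour{e_f,e_{f'}}=e_{\{f,f'\}}. \]

Clearly (i) implies (ii). Assume (ii). For each $\xi$, the anchor of the corresponding section $e_\xi-e_f$ has zero 1-jet at $m$. Thus the projection $\lf_m\to\g$ is onto, hence an isomorphism, and Lemma \ref{lem:dual} gives $\kappa_m=0$. So Theorem \ref{th:moment} applies.

The subalgebra $\lf_m$ is the graph of a 1-cocycle $\g\to\g^*$. By Whitehead's first lemma, this cocycle is $\xi\mapsto\nu_m([\xi,\cdot])$ for a unique $\nu_m\in\g^*$, which depends smoothly on $m$. For $e_\xi$, condition \eqref{eq:moment} says that $\nu$ is equivariant. For $e_f$, it reads
\[ \{f,\nu([\xi,\xi'])\}=\rho([\xi,\xi'])f. \]
Since $\g=[\g,\g]$, this is (i).

Finally, suppose the leaves have codimension less than $p(\g)$. The image of $\lf_m\to\g$ is the subalgebra of all $\xi$ such that $\rho(\xi)_m$ is tangent to the symplectic leaf. Its codimension is less than $p(\g)$, so it equals $\g$. Thus $\lf_m\cong\g$. Since $\dim N_m<d(\g)$, a Levi lift of $\lf_m$ acts trivially on $N_m$. Hence $\kappa_m=0$, and (i) follows as before.
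\end{proof}

This proves Theorem C(a). For symplectic manifolds, the last statement of the corollary is the classical existence theorem.

\subsection{Quasi-Poisson manifolds}
Let $\g$ be compact semisimple, with an invariant inner product. A \emph{quasi-Poisson $\g$-manifold} \cite{akm} has an action $\rho$ and an invariant bivector field $\pi$ with $[\pi,\pi]=\rho(\phi)$, where $\phi\in\wedge^3\g$ is the Cartan trivector. Equivalently \cite{bis,ls},
\begin{equation}\label{eq:qp}
A=\Big\{\Big(\rho(\xi)+\pi^\sharp\mu+\mu,\ \big(\xi-\tfrac12\rho^*\mu,\ \xi+\tfrac12\rho^*\mu\big)\Big)\Big|\ \xi\in\g,\ \mu\in T^*M\Big\}
\end{equation}
is a Dirac structure in $\T M\times(\g\oplus\ol\g)$.

As in Section \ref{subsec:compact}, taking graphs identifies $\cS$ with $\on{Aut}(\g)$. The element $(\zeta_1,\zeta_2)$ acts by $\zeta_2^L-\zeta_1^R$. Thus \eqref{eq:moment} says that $\Phi$ is equivariant for conjugation, and that
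\[ T\Phi(\pi^\sharp\mu)=\tfrac12\big((\rho^*\mu)^L+(\rho^*\mu)^R\big). \]
This is the moment map condition of \cite{akm}, up to the sign convention for $\pi^\sharp$. The Courant algebroid $\T M\times(\g\oplus\ol\g)$ is of compact type. Applying Theorem \ref{th:exist}(a), and then Theorem \ref{th:moment} on $M\setminus\Sigma$, we obtain Theorem C(b).

For example, every quasi-Poisson manifold of dimension less than $248$ for the compact form of $E_8$ has a unique group-valued moment map.

\section{Examples}\label{sec:ex}
\subsection{Failure of the h-principle}
\begin{proposition}
There is a transitive Courant algebroid over $S^6$ that has a Lagrangian subbundle, and a Dirac structure near every point, but no global Dirac structure.
\end{proposition}
\begin{proof}
Let $P_+\to S^6$ be the principal $SU(5)$-bundle given by a generator of $\pi_5(SU(5))=\mathbb{Z}$, and let $P_-$ be the trivial bundle. Give their adjoint bundles $\D_\pm$ the same inner product. Since $H^4(S^6,\R)=0$, fact (F1) applies to the Atiyah algebroid of $P_+\times_{S^6}P_-$. It yields a Courant algebroid $\EE$ with $\D=\D_+\oplus\ol\D_-$.

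Write $\EE$ as the orthogonal sum of a positive definite and a negative definite subbundle. Both have rank $30$, and both are trivial since $\pi_5(SO(30))=0$. The graph of an anti-isometry between them is a Lagrangian subbundle. Local Dirac structures exist because $\D_+$ and $\D_-$ are locally isomorphic.

The map $\pi_5(SU(5))\to\pi_5(\on{Aut}(\mf{su}(5)))$ is an isomorphism, so $\D_+\not\cong\D_-$. As $6<10=d(\D)$, Theorem B shows that $\EE$ has no Dirac structure.
\end{proof}

\subsection{Discontinuous moment maps}
Let $G$ be $SO(n)$, $SU(n)$, or $Sp(n)$ with $n\ge3$, acting on $V=\FF^n$ for $\FF=\R$, $\mathbb{C}$, or $\mathbb{H}$ respectively. Scalars act from the right. Let $J$ be an open interval, with the trivial action.

\begin{proposition}\label{prop:cone}
There is a quasi-Poisson structure on $V\times J$ for which $\Phi$ is discontinuous at every point of $\{0\}\times J$.
\end{proposition}
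\begin{proof}
1) {\it A structure on the unit sphere $S\subset V$, times $J$.} If $\FF=\R$, then $S$ is a symmetric space. Hence $\rho(\phi)=0$, and we take $\pi=0$.

In the other two cases, let $T$ be a maximal torus. For each open face $\tau$ of the alcove, with centralizer $G_\tau$, the stratum $G/[G_\tau,G_\tau]\times\tau$ of the imploded double is a quasi-Hamiltonian $G\times T$-manifold \cite{hjs}. Choose an edge $\tau=J$ with $[G_\tau,G_\tau]$ equal to $SU(n-1)$, respectively $Sp(n-1)$. The stratum is then $S\times J$, with $T$ acting by scalars. By \cite{akm}, it carries an invariant quasi-Poisson bivector field $\pi$. Since $T$ is abelian, $\pi$ is also quasi-Poisson for $G$ alone. For $\FF=\mathbb{C}$ it is $U(n)$-invariant.

2) {\it Extension to $V\times J$.} Extend $\pi$ to $(V\setminus 0)\times J$ so that it is tangent to the level sets of $|v|$ and invariant under dilations. We claim that it extends smoothly across $v=0$. We may assume $\FF\neq\R$.

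At $v\in S$, the tangent space of $S\times J$ is
\[ v\cdot\on{Im}\FF\ \oplus\ (v\FF)^\perp\ \oplus\ TJ. \]
The stabilizer, $U(n-1)$ or $Sp(n-1)$, acts trivially on the outer summands and has no invariant vectors in the middle one. For $q\in\on{Im}\FF$, let $\Pi_q$ be the constant bivector on $V$ defined by right multiplication with $q$. The invariant bivectors on $(v\FF)^\perp$ are the components of the $\Pi_q$ in that subspace.

The dilation invariant extension of such a component is $|v|^2\Pi_q$ minus its part in $\wedge^2(v\FF)$. That part is a constant linear combination of wedge products of the linear vector fields $v\mapsto vq'$, with $q'\in\FF$. Hence $\pi$ is a $C^\infty(J)$-linear combination of bivector fields that are polynomial in $v$. This proves the claim. The quasi-Poisson identity holds at $v=0$ by continuity.

3) {\it Discontinuity.} At $v=0$ we have $\rho=0$, so \eqref{eq:qp} gives $\Phi=\on{id}$. Elsewhere $\Phi$ is constant along rays. It therefore suffices to show that $\Phi\neq\on{id}$ when $v\neq0$. If $\Phi=\on{id}$ at such a point, then \eqref{eq:qp} shows that each $\rho(\xi)$ has the form $\pi^\sharp\mu$ with $\rho^*\mu=0$. These covectors $\mu$ span a plane, and $\pi^\sharp$ vanishes on the line spanned by $\de|v|$. The orbit would then have dimension at most one, which is false.
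\end{proof}

By the values listed in Section \ref{subsec:compact}, the bound in Theorem C(b) is thus attained for every classical compact simple Lie algebra.

\subsection{The critical dimension}
\begin{proposition}
Let $n\ge5$ with $n\neq7$. There is a Manin pair $(\EE,A)$ over $S^n$, with $\EE$ of compact type, such that $d(\D)=n$ and $\D_+\not\cong\D_-$.
\end{proposition}
\begin{proof}
First consider $\mf{so}(n)$ acting on $\R^n$, with $\pi=0$. For $x\neq0$, formula \eqref{eq:qp} shows that $\Phi_x$ equals $1$ on the stabilizer of $x$ and $-1$ on its orthogonal complement. That is, $\Phi_x=\on{Ad}_{R_x}$, where $R_x$ is the reflection in $x^\perp$.

Now let $\g=\mf{so}(n)\oplus\mf{so}(n)$ and $\dd=\g\oplus\ol\g$. Letting either the first or the second summand act on $\R^n$, with $\pi=0$, gives Dirac structures $A_1,A_2\subset\T\R^n\times\dd$. Over $U=\R^n\setminus0$, their moment maps are
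\[ \Phi_1=(\on{Ad}_R,\on{id}),\qquad \Phi_2=(\on{id},\on{Ad}_R). \]
Since $\dd$ is semisimple, any smooth map $U\to\on{Aut}(\dd)$ defines an automorphism of $TU\times\dd$. The automorphism $(\Phi_i^{-1},\on{id})$ takes $\on{gr}(\Phi_i)$ to the diagonal $\g_\Delta$. We have $H^3(U,\R)=0$, so (F2) and Proposition \ref{prop:red}(c) lift it to an isomorphism
\[ (\T U\times\dd,\ A_i)\cong(\T U\times\dd,\ B_i\times\g_\Delta). \]

The leaves of $B_i$ are the spheres $|x|=\on{const}$. Thus $B_i$ is given by a smooth family of closed 2-forms on $S^{n-1}$. These have a smooth family of primitives, so they are restrictions of an exact 2-form on $U$. After a gauge transformation by that form, $B_i$ is the sum of the tangent and conormal bundles of the spheres.

This last Dirac structure is invariant under the inversion $x\mapsto x/|x|^2$. We may therefore glue the two Manin pairs along the inversion, obtaining a Manin pair over $S^n$. The bundle $\D_-$ is trivial. The bundle $\D_+$ has clutching function
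\[ \Phi_2\Phi_1^{-1}=(\on{Ad}_R,\on{Ad}_R). \]
Now $x\mapsto R_x$ is the clutching function of $TS^n$, which is non-trivial for $n\neq1,3,7$ \cite{bm}. Since $\pi_{n-1}(\on{Aut}(\g))=\pi_{n-1}(SO(n))^2$, the bundle $\D_+$ is non-trivial.
\end{proof}

\appendix
\section{Persistence of semisimple isotropy}\label{app}
Here we prove Proposition \ref{prop:persist}. Write $\kk=\kk_m$, and let $r$ be the rank of $\an_m$.

\medskip
1) {\it Reduction to an anchor vanishing at $m$.} Choose a map $u\colon U\to\R^r$, defined near $m$, whose differential is an isomorphism on $\an(A_m)$. For small $U$,
\[ A'=\ker(\de u\circ\an) \]
is a Lie subalgebroid of $A|_U$ with $A'_m=\kk$. The anchor of $A$ has rank $r$ at $y\in U$ exactly when the anchor of $A'$ vanishes at $y$. In particular, the latter vanishes along the leaf through $m$.

Choose coordinates $U\subset\R^n$ with $m=0$, and a trivialization $A'=U\times\kk$. For constant sections $z,z'$, write $\varrho_y(z)\in\R^n$ for the anchor and $C_y(z,z')\in\kk$ for the bracket. Let $D_y(z)\in\on{End}(\R^n)$ be the derivative of $\varrho_y(z)$ with respect to $y$. Then $\varrho_0=0$, and $C_0$ is the Lie bracket of $\kk$. The Lie algebroid axioms give the pointwise identities
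\begin{gather}
\varrho_y(C_y(z_1,z_2))=D_y(z_2)\varrho_y(z_1)-D_y(z_1)\varrho_y(z_2),\label{eq:b1}\\
\sum_{\on{cyc}}\Big(C_y\big(z_1,C_y(z_2,z_3)\big)+(\partial_{\varrho_y(z_1)}C)_y(z_2,z_3)\Big)=0.\label{eq:b2}
\end{gather}

The map $D_0(z)$ vanishes on $\an(A_m)$, and takes values in the complement $\ker(\de u_m)\cong N_m$. On this complement it is minus the action of $z$. Hence the common kernel of the $D_0(\xi)$, for $\xi\in\s$, has codimension $c=\dim N_m-\dim(N_m)^\s$. So $c$ of the components of $y\mapsto\varrho_y|_\s$ have independent differentials at $0$. Their zero set is the submanifold required in (b).

From now on, assume that $\s$ acts trivially on $N_m$. Then $D_0(\xi)=0$ for all $\xi\in\s$.

\medskip
2) {\it Construction of $\sigma$.} Let $\mathcal{C}^p=\on{Hom}(\wedge^p\s,\kk)$, with Chevalley--Eilenberg differential $\delta$. Let $\iota\in\mathcal{C}^1$ be the inclusion. For $\tau\in\mathcal{C}^1$, define $F(y,\tau)\in\mathcal{C}^2$ by
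\[ F(y,\tau)(\xi_1,\xi_2)=C_y(\tau\xi_1,\tau\xi_2)-\tau[\xi_1,\xi_2]. \]
Then $F(0,\iota)=0$, and the derivative of $F$ with respect to $\tau$ at $(0,\iota)$ is $\delta$.

Choose a complement $W$ to $\ker(\delta)$ in $\mathcal{C}^1$, and a projection $\on{pr}\colon\mathcal{C}^2\to\delta\mathcal{C}^1$. The implicit function theorem gives a smooth map $y\mapsto\sigma_y\in\iota+W$ with
\[ \sigma_0=\iota,\qquad \on{pr}F(y,\sigma_y)=0. \]
Put $F_y=F(y,\sigma_y)$ and $X_y=\varrho_y\circ\sigma_y$. We will show that both vanish for small $y$. Below, the $c_i$ are constants independent of $y$.

\medskip
3) {\it An estimate for $X_y$.} Substituting $z_i=\sigma_y\xi_i$ in \eqref{eq:b1} gives
\[ X_y[\xi_1,\xi_2]=-\varrho_y\big(F_y(\xi_1,\xi_2)\big)+D_y(\sigma_y\xi_2)X_y\xi_1-D_y(\sigma_y\xi_1)X_y\xi_2. \]
Both $\varrho_y$ and $D_y(\sigma_y\xi)$ vanish at $y=0$. Since $\s=[\s,\s]$, it follows that
\begin{equation}\label{eq:est1}
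|X_y|\le c_1|y|\,\big(|X_y|+|F_y|\big).
\end{equation}

\medskip
4) {\it An estimate for $F_y$.} Make the same substitution in \eqref{eq:b2}, and use the Jacobi identity of $\s$. The result is
\[ \sum_{\on{cyc}}\Big(C_y\big(\sigma_y\xi_1,F_y(\xi_2,\xi_3)\big)+F_y\big(\xi_1,[\xi_2,\xi_3]\big)\Big)
=-\sum_{\on{cyc}}(\partial_{X_y\xi_1}C)_y(\sigma_y\xi_2,\sigma_y\xi_3). \]
The left side is $(\delta F_y)(\xi_1,\xi_2,\xi_3)$, up to an error of order $|y|\,|F_y|$. The right side is of order $|X_y|$. By Whitehead's second lemma, $H^2(\s,\kk)=0$, so $\delta$ is injective on $\ker(\on{pr})$. Since $F_y\in\ker(\on{pr})$, we obtain
\begin{equation}\label{eq:est2}
|F_y|\le c_2\big(|X_y|+|y|\,|F_y|\big).
\end{equation}

\medskip
5) {\it Conclusion.} For small $y$, \eqref{eq:est2} gives $|F_y|\le2c_2|X_y|$. Then \eqref{eq:est1} gives $|X_y|\le c_3|y|\,|X_y|$. Hence $X_y=0$ and $F_y=0$ near $0$.

Define $\sigma(\xi)_y=\sigma_y\xi$. These sections have zero anchor, so their brackets involve no derivative terms. Therefore
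\[ [\sigma(\xi_1),\sigma(\xi_2)]_y=C_y(\sigma_y\xi_1,\sigma_y\xi_2)=\sigma([\xi_1,\xi_2])_y, \]
which proves (a). \qed

\begin{thebibliography}{99}

\bibitem{ak} A.~Alekseev and Y.~Kosmann-Schwarzbach, \emph{Manin pairs and moment maps}, J. Differential Geom. \textbf{56} (2000), 133--165.

\bibitem{akm} A.~Alekseev, Y.~Kosmann-Schwarzbach, and E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. \textbf{54} (2002), 3--29.

\bibitem{bm} R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. \textbf{64} (1958), 87--89.

\bibitem{bre} P.~Bressler, \emph{The first Pontryagin class}, Compos. Math. \textbf{143} (2007), 1127--1163.

\bibitem{bcg} H.~Bursztyn, G.~Cavalcanti, and M.~Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. \textbf{211} (2007), 726--765.

\bibitem{bis} H.~Bursztyn, D.~Iglesias Ponte, and P.~\v{S}evera, \emph{Courant morphisms and moment maps}, Math. Res. Lett. \textbf{16} (2009), 215--232.

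\bibitem{csx} Z.~Chen, M.~Sti\'enon, and P.~Xu, \emph{On regular Courant algebroids}, J. Symplectic Geom. \textbf{11} (2013), 1--24.

\bibitem{cf} M.~Crainic and R.~L. Fernandes, \emph{Stability of symplectic leaves}, Invent. Math. \textbf{180} (2010), 481--533.

\bibitem{dri} V.~Drinfeld, \emph{On Poisson homogeneous spaces of Poisson-Lie groups}, Theoret. and Math. Phys. \textbf{95} (1993), 524--525.

\bibitem{el} S.~Evens and J.-H. Lu, \emph{On the variety of Lagrangian subalgebras, I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 631--668.

\bibitem{gin} V.~L. Ginzburg, \emph{Momentum mappings and Poisson cohomology}, Internat. J. Math. \textbf{7} (1996), 329--358.

\bibitem{gs} V.~Guillemin and S.~Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem{hjs} J.~Hurtubise, L.~Jeffrey, and R.~Sjamaar, \emph{Group-valued implosion and parabolic structures}, Amer. J. Math. \textbf{128} (2006), 167--214.

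\bibitem{lm:cou} D.~Li-Bland and E.~Meinrenken, \emph{Courant algebroids and Poisson geometry}, Int. Math. Res. Not. (2009), no.~11, 2106--2145.

\bibitem{lm:int} D.~Li-Bland and E.~Meinrenken, \emph{On the integration of Manin pairs}, arXiv preprint, November 2024.

\bibitem{ls} D.~Li-Bland and P.~\v{S}evera, \emph{Quasi-Hamiltonian groupoids and multiplicative Manin pairs}, Int. Math. Res. Not. (2011), 2295--2350.

\bibitem{lwx} Z.-J. Liu, A.~Weinstein, and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. \textbf{45} (1997), 547--574.

\bibitem{mz} P.~Monnier and N.~T. Zung, \emph{Levi decomposition for smooth Poisson structures}, J. Differential Geom. \textbf{68} (2004), 347--395.

\bibitem{ric} R.~W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

\bibitem{sev} P.~\v{S}evera, \emph{Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265.

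\bibitem{zun} N.~T. Zung, \emph{Levi decomposition of analytic Poisson structures and Lie algebroids}, Topology \textbf{42} (2003), 1403--1420.

\end{thebibliography}
\end{document}
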